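\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Closed $3$-arcs in bipartite $q$-Kneser graphs and\\
irreducible stingray duos: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(e_1,e_2)$ be the probability that a random $3$-walk in the bipartite
$q$-Kneser graph $\Gamma_{e_1,e_2}$ is a closed $3$-arc. Glasby, Niemeyer and
Praeger found a formula for this probability, identified it with the proportion
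of stingray duos that act irreducibly, and showed that
\[
1-q^{-1}-q^{-2}<P(e_1,e_2)<1-q^{-1}-q^{-2}+2q^{-3}-2q^{-5}
\]
whenever $2\le e_2\le e_1$. Their proof of the bounds has several cases and
relies on computation for small $q$. We give short proofs of all three results.
The bounds come from one telescoping sum and the mean size of the kernel of a
random matrix, and the same argument serves for every $q$.
\end{abstract}

\noindent\emph{Keywords:} $q$-Kneser graph, stingray element, irreducible linear
group, random matrix.\\
\emph{2020 MSC:} 05C50, 15B33, 20P05.

\section{Introduction}

Let $q$ be a prime power, let $1\le e_2\le e_1$ be integers, and put
$d=e_1+e_2$ and $V=\F_q^d$. The two parts of the \emph{bipartite $q$-Kneser
graph} $\Gamma_{e_1,e_2}$ are the sets $X_1$ and $X_2$ of subspaces of $V$ of
dimensions $e_1$ and $e_2$; we take two separate copies if $e_1=e_2$. Vertices
in different parts are adjacent when they are complementary subspaces. By a
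\emph{$3$-walk} we mean a tuple
\[
(F_1,U_1,U_2,F_2)\in X_2\times X_1\times X_2\times X_1
\]
whose consecutive entries are adjacent. (Walks starting in $X_1$ are the
reverses of these, so including them would change no proportion below.) The walk
is \emph{closed} if $F_1\cap F_2=0$, and it is a \emph{$3$-arc} if $F_1\ne U_2$
and $F_2\ne U_1$. Write $P(e_1,e_2)$ for the proportion of closed $3$-arcs among
all $3$-walks, and write
\[
\omega(k)=\prod_{i=1}^k(1-q^{-i})=\frac{|\GL_k(q)|}{q^{k^2}}
\quad(k\ge1),\qquad \omega(0)=1.
\]
The purpose of this note is to give a simple proof of the three main results of
Glasby, Niemeyer and Praeger~\cite[Theorems 1.1--1.3]{GNP}. The first two
evaluate and estimate $P(e_1,e_2)$.

\begin{theorem}\label{T:formula}
For $1\le e_2\le e_1$ we have
\begin{equation}\label{E:formula}
P(e_1,e_2)=-(1-q^{-e_1e_2})q^{-e_1e_2}+\sum_{\ell=0}^{e_2-1}
\frac{\omega(e_1)\omega(e_2)\,q^{-(e_1-e_2+\ell)\ell}}
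     {\omega(e_1-e_2+\ell)\,\omega(\ell)},
\end{equation}
and $P(e_1,e_2)=1-O(1/q)$.
\end{theorem}

\begin{theorem}\label{T:bounds}
For every prime power $q$,
\begin{align*}
1-q^{-1}-q^{-2}&<P(e_1,1)<1-q^{-1}&&\text{if $e_1\ge3$,}\\
1-q^{-1}-q^{-2}&<P(e_1,e_2)<1-q^{-1}-q^{-2}+2q^{-3}-2q^{-5}
  &&\text{if $2\le e_2\le e_1$.}
\end{align*}
\end{theorem}

The third result concerns linear groups. As in~\cite[Definition 3.1]{GNP}, an
\emph{$e$-stingray element} is an element $g\in\GL(V)$ such that
$U(g)=\im(g-1)$ has dimension $e$ and $g$ is irreducible and non-trivial on
$U(g)$. (Non-triviality matters only for $e=1$, where it rules out
transvections.) An \emph{$(e_1,e_2)$-stingray duo}, or simply a \emph{duo},
consists of an $e_1$-stingray element $g_1$ and an $e_2$-stingray element $g_2$
with $U(g_1)\cap U(g_2)=0$. The duo is \emph{irreducible} if
$\langle g_1,g_2\rangle$ is irreducible on $V$.

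\begin{theorem}\label{T:duos}
Let $\SL_d(q)\le G\le\GL_d(q)$. Then the number of irreducible
$(e_1,e_2)$-stingray duos in $G\times G$ is $P(e_1,e_2)$ times the number of all
$(e_1,e_2)$-stingray duos in $G\times G$.
\end{theorem}

Of these results, Theorem~\ref{T:bounds} has the hardest proof in~\cite{GNP},
and we know of no other proof. In~\cite[Section~6]{GNP} the sum
\eqref{E:formula} is truncated, with different treatments according as $e_1=e_2$
or $e_1>e_2$, and as $e_2=1$, $e_2=2$ or $e_2\ge3$. This leads to inequalities
for polynomials in $q^{-1}$ of degree up to $23$. Small values of $q$ are checked
individually, in part by computer, and $q=2$ needs an additional numerical
estimate.

We do not use \eqref{E:formula} to prove the bounds. Up to a small correction,
$P(e_1,e_2)$ is the mean of $\omega(k)$, where $k$ is the rank of a random
$e_2\times e_1$ matrix. Since $\omega$ is decreasing, this mean is at least
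$\omega(e_2)$, and the excess is controlled by the mean size of the kernel. The
outcome is the following estimate, from which both lines of
Theorem~\ref{T:bounds} can be read off.

\begin{theorem}\label{T:close}
For $1\le e_2\le e_1$ we have
\[
0\le P(e_1,e_2)-(1-q^{-e_1e_2})\bigl(\omega(e_2)-q^{-e_1e_2}\bigr)<q^{-e_1-1}.
\]
\end{theorem}

Several ingredients come from earlier work. Encoding a walk by two matrices and
sorting by the rank of one of them is the method
of~\cite[Theorems 4.3 and 4.4]{GNP}. Our Lemma~\ref{L:mean} is implicit in those
proofs; we obtain it without normal forms or stabilisers. Lemma~\ref{L:irred} is
the criterion of~\cite[Lemmas 3.5 and 3.6]{GNP}, which builds
on~\cite[Lemma 3.7]{GNP22}, and our proof is a condensed form of theirs. The
inequality $\omega(k)>1-q^{-1}-q^{-2}$ is well known
(see~\cite[Lemma 3.5]{NP}), as are the mean size of a random kernel and the
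number of matrices of given rank (see~\cite[\S1.7]{Mo}). Our contribution is
Theorem~\ref{T:close} and its use in place of~\cite[Section~6]{GNP}. We also
replace the centraliser calculations behind Theorem~\ref{T:duos} by a
transitivity argument. No cited result is assumed in any proof.

Section~\ref{S:duos} relates duos to $3$-walks and proves Theorem~\ref{T:duos}.
In Section~\ref{S:arcs} we express $P(e_1,e_2)$ as a mean and deduce
Theorem~\ref{T:formula}. Theorems~\ref{T:close} and~\ref{T:bounds} are proved in
Section~\ref{S:bounds}, and Section~\ref{S:context} recalls how they are applied.
Linear maps act on the right throughout.

\section{Stingray duos and $3$-walks}\label{S:duos}

For a stingray element $g$ put $F(g)=\ker(g-1)$. Then $U(g)\cap F(g)$ is a proper
$g$-invariant subspace of $U(g)$, so it is zero, and $V=U(g)\oplus F(g)$ by
rank--nullity. Hence each duo $(g_1,g_2)$ has an associated $3$-walk
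$(F_1,U_1,U_2,F_2)$, where $U_i=U(g_i)$ and $F_i=F(g_i)$.

\begin{lemma}\label{L:irred}
A duo is irreducible if and only if its $3$-walk is a closed $3$-arc.
\end{lemma}

\begin{proof}
A subspace $W$ with $W\le F_i$ or $U_i\le W$ satisfies $W(g_i-1)\le W$, and so is
$g_i$-invariant. Conversely, if $W$ is $g_i$-invariant, then $W(g_i-1)$ is a
$g_i$-invariant subspace of $W\cap U_i$. It is therefore $0$ or $U_i$, giving
$W\le F_i$ or $U_i\le W$. So $W$ is invariant under both elements exactly when
\[
W\le F_1\cap F_2,\quad\text{or}\quad U_1+U_2\le W,\quad\text{or}\quad
U_2\le W\le F_1,\quad\text{or}\quad U_1\le W\le F_2.
\]
The first condition holds for some $W\ne0,V$ exactly when the walk is not closed.
The second forces $W=V$. As $\dim F_1=\dim U_2$ and $\dim F_2=\dim U_1$, one of
the last two holds for some $W\ne0,V$ exactly when $F_1=U_2$ or $F_2=U_1$, that
is, when the walk is not a $3$-arc.
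\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:duos}]
Let $\cC_i$ be the set of $e_i$-stingray elements of $G$. It is closed under
conjugation by $\SL_d(q)$, and conjugating $g$ by $h$ replaces $(U(g),F(g))$ by
$(U(g)h,F(g)h)$. Now $\SL_d(q)$ is transitive on the pairs $(U,F)$ with
$V=U\oplus F$ and $\dim U=e_i$: send a basis adapted to one pair to a basis
adapted to the other, rescaling one vector to make the determinant~$1$. Hence all
these pairs arise from the same number $c_i$ of elements of $\cC_i$. Every
$3$-walk thus belongs to exactly $c_1c_2$ duos in $\cC_1\times\cC_2$, and the
theorem follows from Lemma~\ref{L:irred}.
\end{proof}

This proof applies to any sets $\cC_i$ of $e_i$-stingray elements that are closed
under conjugation by $\SL_d(q)$. In particular it gives the version for
conjugacy classes, \cite[Theorem 5.1]{GNP}.

\section{Closed $3$-arcs of $\Gamma_{e_1,e_2}$}\label{S:arcs}

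From now on we abbreviate
\[
m=e_1,\qquad n=e_2,\qquad x=q^{-1}\le\tfrac12,\qquad z=x^{mn},\qquad P=P(m,n).
\]
For $0\le k\le n$ let $p_k$ be the proportion of $n\times m$ matrices over $\F_q$
that have rank $k$. Thus $p_0=z$ and $p_1+\dots+p_n=1-z$.

\begin{lemma}\label{L:mean}
We have $P=\sum_{k=1}^n p_k\bigl(\omega(k)-z\bigr)$.
\end{lemma}

\begin{proof}
It suffices to obtain this proportion among the $3$-walks with a given middle
edge, so fix $V=U_1\oplus U_2$. A walk $(F_1,U_1,U_2,F_2)$ is then a choice of a
complement $F_i$ to each $U_i$. These complements are the graphs
\[
F_1=\{uA+u\mid u\in U_2\},\qquad F_2=\{w+wB\mid w\in U_1\}
\]
of unique linear maps $A\colon U_2\to U_1$ and $B\colon U_1\to U_2$, which may be
chosen freely. The walk is a $3$-arc if and only if $A\ne0$ and $B\ne0$. The
vector $w+wB$ lies in $F_1$ if and only if $w=wBA$, and any such $w$ lies in
$W=\im A$. So the walk is closed if and only if the endomorphism $1-(BA)|_W$ of
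$W$ is invertible.

Fix $A$ of rank $k\ge1$. The linear map
\[
\Hom(U_1,U_2)\to\End(W),\qquad B\mapsto(BA)|_W
\]
is onto, because an endomorphism of $W$ lifts through the surjection
$A\colon U_2\to W$ to a map $W\to U_2$, and this map extends to $U_1$. Hence, for
uniformly random $B$, the element $1-(BA)|_W$ is uniformly distributed in
$\End(W)$, and the walk is closed with probability $\omega(k)$. The choice $B=0$
has probability $z$ and gives a closed walk, but it must be discarded. This
leaves probability $\omega(k)-z$ for a closed $3$-arc, and averaging over $A$
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:formula}]
Let $1\le k\le n$. For $s\ge k$, the number of $k\times s$ (or $s\times k$)
matrices of rank $k$ is
$\prod_{i=0}^{k-1}(q^s-q^i)=q^{ks}\omega(s)/\omega(s-k)$. The $n\times m$
matrices of rank $k$ are the products $CD$, where $C$ is $n\times k$, $D$ is
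$k\times m$, and both have rank $k$. Each arises $q^{k^2}\omega(k)$ times, once
for each ordered basis $D$ of its row space. Therefore
\[
p_k\,\omega(k)=q^{-(m-k)(n-k)}\,
\frac{\omega(m)\omega(n)}{\omega(m-k)\omega(n-k)}.
\]
Substituting this in Lemma~\ref{L:mean} and putting $\ell=n-k$ gives
\eqref{E:formula}. The summand with $\ell=0$ is at least
$\omega(m)\omega(n)\ge1-2\sum_{i\ge1}x^i\ge1-4x$, the other summands are
positive, and $z\le x$. So $1-5/q\le P\le1$.
\end{proof}

\section{Upper and lower bounds for $P(e_1,e_2)$}\label{S:bounds}

For $i\ge2$ we have $0\le\omega(i-1)-\omega(i)=x^i\omega(i-1)\le x^i(1-x)$.
Summing over $k<i\le n$ gives
\begin{equation}\label{E:tel}
0\le\omega(k)-\omega(n)\le x^{k+1}-x^{n+1}\qquad\text{for $1\le k\le n$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:close}]
A random $n\times m$ matrix annihilates a given non-zero vector of $\F_q^n$ with
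probability $x^m$. So the mean number of non-zero vectors in its kernel is
\[
\sum_{k=0}^n p_k(q^{n-k}-1)=(q^n-1)x^m<x^{m-n}.
\]
By Lemma~\ref{L:mean},
\[
P-(1-z)\bigl(\omega(n)-z\bigr)=\sum_{k=1}^n p_k\bigl(\omega(k)-\omega(n)\bigr).
\]
By \eqref{E:tel}, the right side is non-negative and is at most
$x^{n+1}\sum_{k=1}^n p_k(q^{n-k}-1)<x^{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bounds}]
We have $z\le 2^{-n}\le\omega(n)<1$, so $(1-z)(\omega(n)-z)$ exceeds
$\omega(n)-2z$ and is at most $\omega(n)-z$. Theorem~\ref{T:close} therefore
gives
\begin{equation}\label{E:both}
\omega(n)-2z<P<\omega(n)+x^{m+1}-z.
\end{equation}

For the lower bounds, take $k=1$ in \eqref{E:tel} to get
$\omega(n)\ge1-x-x^2+x^{n+1}$. In both lines of the theorem $(m-1)n\ge2$, so
$2z\le x^{mn-1}\le x^{n+1}$. Hence $P>1-x-x^2$.

For the upper bounds, if $n=1$ then $x^{m+1}<z$, so $P<\omega(1)=1-x$. If
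$n\ge2$, then $\omega(n)\le\omega(2)=1-x-x^2+x^3$. Also $x^{m+1}-z\le x^3-x^4$:
this is an equality for $m=n=2$, while $x^{m+1}\le x^4\le x^3-x^4$ for $m\ge3$.
Thus \eqref{E:both} yields
\[
P<1-x-x^2+2x^3-x^4\le1-x-x^2+2x^3-2x^5.\qedhere
\]
\end{proof}

The last line shows that the term $-2q^{-5}$ in Theorem~\ref{T:bounds} can be
replaced by $-q^{-4}$, which is a small improvement for $q\ge3$.

\section{Context from computational group theory}\label{S:context}

Recognition algorithms for classical groups, such as that of~\cite{DLLOB},
construct a classical subgroup of smaller dimension from two stingray elements.
Their analysis requires a bound on the probability that a duo fails to generate
such a subgroup; see~\cite{PSY} and~\cite[Section~7]{GNP}. The reducible duos are
accounted for by the following statement, which is~\cite[Corollary 7.1]{GNP}. It
is immediate from Section~\ref{S:duos} and the lower bound in
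Theorem~\ref{T:bounds}.

\begin{corollary}
Let $2\le e_2\le e_1$, and for $i=1,2$ let $\cC_i$ be a non-empty set of
$e_i$-stingray elements of $\GL_d(q)$ that is closed under conjugation by
$\SL_d(q)$. Then the proportion of duos in $\cC_1\times\cC_2$ that are reducible
is less than $q^{-1}+q^{-2}$.
\end{corollary}

This is the dominant error term in the linear case of the recent generation
theorem of Glasby, Niemeyer and Praeger~\cite{GNP26}. The remaining error term
there comes from irreducible duos that do not generate, and its estimation is a
much deeper problem which we do not address.

\end{document}
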